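\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tens}{\otimes}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\gPGL}{\operatorname{\mathbf{PGL}}}
\newcommand{\gGL}{\operatorname{\mathbf{GL}}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal O}

\title[Canonical dimension in positive characteristic]
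{Canonical dimension of $\gPGL_n$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\maketitle

Summary: Colliot-Th\'el\`ene, Karpenko and Merkurjev showed that
$\gPGL_6$ has canonical dimension $3$ in characteristic zero. We prove
this over every field. More generally, in characteristic $p$ the
$p$-part $p^a$ of $n$ contributes exactly $p^a-1$ to the canonical
dimension of $\gPGL_n$, whatever the rest of $n$ may be, and in any
characteristic a single factor $2$ contributes exactly $1$. This
determines the canonical dimension when the prime-to-$p$ part of $n$ is
a prime power or twice a prime power. The main tool is a non-reduced
unipotent subgroup of $\gPGL_{p^a}$. By a second method, we extend the
theorem on arbitrary division algebras of degree $6$ to all fields of
characteristic $3$.

\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral variety over a
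field $F$. For a rational map $f$, write $\rk f$ for the dimension of
the closure of its image. The \emph{canonical dimension} $\cdim X$ is
the least value of $\rk f$ for $f:X\rat X$. Equivalently, it is the least
transcendence degree of a field $E$ such that $F\subset E\subset F(X)$
and $X(E)\neq\emptyset$. It depends only on the class of fields over
which $X$ has a point \cite{KM}. It does not increase when $F$ is
extended, and $\cdim(X\times X')\leq\cdim X+\cdim X'$.

\begin{example}\label{severi}
The Severi-Brauer variety $\SB(A)$ of a central simple algebra $A$ has a
point over exactly those fields which split $A$. Hence, if $A$ and $B$
have coprime degrees,
\[
\cdim\SB(A\tens B)=\cdim\bigl(\SB(A)\times\SB(B)\bigr).
\]
The canonical dimension of the $F$-group $\gPGL_n$ is the maximum of
$\cdim\SB(A)$, where $A$ runs through the central simple algebras of
degree $n$ over all extensions of $F$.
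\end{example}

Write $n=q_1\cdots q_r$, where the $q_i$ are powers of distinct primes.
The primary decomposition of an algebra gives
\begin{equation}\label{inequality}
\cdim\gPGL_n\leq\sum_{i=1}^r(q_i-1),
\end{equation}
and equality is expected \cite[\S1]{CKM}. It holds for $r=1$ over any
field, because $\cdim\SB(A)=q-1$ for every division algebra $A$ of prime
power degree $q$; see \cite[Th.~11.4]{BR} and \cite[Th.~4.3]{Ka}. In
characteristic zero, Colliot-Th\'el\`ene, Karpenko and Merkurjev
\cite[Th.~1.3]{CKM} proved that $\cdim\SB(A)=3$ for every division
algebra of degree $6$, and deduced equality for $n=6$. Their argument
needs the rationality of unirational surfaces, which fails in positive
characteristic. We know of no earlier case of equality in positive
characteristic with $r>1$.

We prove the following two theorems.

\begin{theorem}\label{main}
Let $F$ be a field, $q=\ell^b$ a power of a prime $\ell$, and $m$ a
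positive integer prime to $\ell$.

(i) If $\ell=\ch F$, or if $q=2$, then
\[
\cdim\gPGL_{qm}=\cdim\gPGL_m+q-1.
\]

(ii) If $F$ contains a primitive $\ell$-th root of unity, then
\[
\cdim\gPGL_{qm}\geq\cdim\gPGL_m+b.
\]
\end{theorem}

\begin{theorem}\label{six}
Let $A$ be a central division algebra of degree $6$ over a field $F$,
and let $X=\SB(A)$. Let $E$ be a splitting field of $A$ with
$F\subset E\subset F(X)$. If $\ch F=3$, or if the extension $F(X)/E$ is
separable, then $\trdeg_F E\geq3$. In particular, $\cdim\SB(A)=3$ over
any field of characteristic $3$ or $0$.
\end{theorem}

Theorem \ref{main} follows from an additivity statement in which the
second factor is an arbitrary smooth projective variety (Theorem
\ref{additive}). To prove it, we degenerate a rational self-map into one
which commutes with a trigonalizable subgroup scheme of $\gPGL_q$
(Sections 2 and 3). When $q$ is a power of the characteristic, a
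well-chosen non-reduced subgroup forces such a map to be a translation
along the first factor (Section 4). Otherwise we use a finite abelian
subgroup and a valuation (Section 5). The proof of Theorem \ref{six}
(Section 6) is independent of this. It follows the plan of \cite{CKM},
with regular surfaces over imperfect fields in place of smooth ones.

\begin{corollary}\label{exact}
Equality holds in (\ref{inequality}) in each of the following cases:

(i) $F$ is arbitrary and $n$ is twice a prime power.

(ii) $\ch F=p>0$ and $n=p^am$, where $m$ is prime to $p$ and is a prime
power or twice a prime power.

In particular, $\cdim\gPGL_6=3$ over every field.
\end{corollary}

\begin{proof}
Equality holds for prime powers. Theorem \ref{main}(i) with $q=2$ then
gives (i), and the same theorem with $q=p^a$ gives (ii).
\end{proof}

For general $n$ we obtain a lower bound, proved in Section 5. Being
valid in characteristic $p$, it can also be lifted to characteristic
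zero.

\begin{corollary}\label{bound}
Let $n=q_1\cdots q_r$ with $r\geq2$, where $q_i=\ell_i^{b_i}$ and the
primes $\ell_i$ are distinct. If $\ch F$ is $\ell_1$ or $0$, then
\[
\cdim\gPGL_n\geq(q_1-1)+(q_2-1)+b_3+\dots+b_r.
\]
\end{corollary}

\begin{remark}
We do not prove equality in (\ref{inequality}) for all $n$. In
characteristic $p\geq5$ the first case left undecided here is $n=12$,
where the value is $4$ or $5$. We also do not decide whether
\emph{every} division algebra of degree $6$ has canonical dimension $3$
in characteristic $2$ or $p\geq5$. See Remark \ref{left}.
\end{remark}

We write $F^s$ and $\overline F$ for a separable and an algebraic
closure of $F$. Group schemes are affine and of finite type over $F$,
but need not be smooth. A group scheme is \emph{trigonalizable} if each
of its nonzero finite-dimensional representations has a stable line.
Unipotent group schemes and diagonalizable group schemes have this
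property.

\section{Equivariant rational maps}

Let a group scheme $G$ act on a smooth geometrically integral variety
$Z$ and on a projective variety $Z'$. A rational map $Z\rat Z'$ is
\emph{equivariant} if it is represented by a $G$-morphism on a dense
$G$-stable open subscheme of $Z$.

\begin{lemma}\label{domain}
The domain of definition $\Omega$ of an equivariant rational map
$f:Z\rat Z'$ is $G$-stable, and $f:\Omega\to Z'$ is a $G$-morphism.
\end{lemma}

\begin{proof}
The domain of definition is compatible with extension of scalars, so
$\Omega_{\overline F}$ is stable under $G(\overline F)$. As $\Omega$ is
open, the action $G\times\Omega\to Z$ factors through $\Omega$. The two
morphisms $G\times\Omega\to Z'$ given by $f(gz)$ and $gf(z)$ agree on
$G\times\Omega_0$ for some dense open $\Omega_0\subset\Omega$. Since
$\Omega$ is reduced, $G\times\Omega_0$ is schematically dense in
$G\times\Omega$. The two morphisms are therefore equal.
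\end{proof}

The next lemma is a form of the ``going down'' argument of Reichstein
and Youssin and of Koll\'ar and Szab\'o \cite{RY}. We apply it to maps
rather than to points, and allow $G$ to be non-reduced.

\begin{lemma}\label{down}
Let $G$ be a trigonalizable group scheme acting on a smooth, projective,
geometrically integral variety $Z$. Let $W$ be a finite-dimensional
representation of $G$ and $\Phi:W\times Z\rat Z$ an equivariant rational
map. Put
\[
d=\rk(\pr_W,\Phi)-\dim W.
\]
Then there is an equivariant rational map $\varphi:Z\rat Z$ with
$\rk\varphi\leq d$.
\end{lemma}

\begin{proof}
We use induction on $\dim W$, the case $W=0$ being clear. Choose a
$G$-stable hyperplane $W'\subset W$. Since $W\times Z$ is normal and $Z$
is proper, $\Phi$ is defined at the generic point of $W'\times Z$. By
Lemma \ref{domain}, its restriction $\Phi':W'\times Z\rat Z$ is
equivariant.

Let $\Gamma\subset W\times Z$ be the closure of the image of
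$(\pr_W,\Phi)$. It is irreducible of dimension $\dim W+d$ and dominates
$W$. The image of $(\pr_{W'},\Phi')$ lies in $\Gamma\cap(W'\times Z)$,
which is a proper closed subset of $\Gamma$. So
$\rk(\pr_{W'},\Phi')\leq\dim W'+d$, and the induction hypothesis applies
to $\Phi'$.
\end{proof}

\section{Reduction to a problem on equivariant maps}

Fix an integer $q\geq2$ and put $H=\gPGL_q$ and $P=\P^{q-1}$. Embed $H$
in some $\gGL_N$, and let $H$ act by left multiplication on the space
$W$ of $N\times N$ matrices. The quotient map
\[
\gGL_N\to T=H\backslash\gGL_N
\]
is an $H$-torsor. Its generic fibre defines a central simple algebra
$A_q$ of degree $q$ over the field $F_q'=F(T)$. We call $A_q$ the
\emph{generic algebra} of degree $q$ over $F$.

In Sections 3, 4 and 5, $X$ denotes a smooth, projective, geometrically
integral $F$-variety, on which all groups act trivially. We put
\[
c_q(X)=\cdim\bigl(\SB(A_q)\times X_{F'_q}\bigr).
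\]

\begin{proposition}\label{reduction}
Let $G$ be a trigonalizable group scheme acting on $P$ through a
homomorphism $G\to H$. Then there is a $G$-equivariant rational map
$\varphi:P\times X\rat P\times X$ with $\rk\varphi\leq c_q(X)$.
\end{proposition}

\begin{proof}
The variety $\SB(A_q)$ is the generic fibre of the Severi-Brauer scheme
$\mathcal P=H\backslash(\gGL_N\times P)$ over $T$. A rational self-map
of $\SB(A_q)\times X_{F'_q}$ of rank $c_q(X)$ extends to a rational
self-map of $\mathcal P\times X$ over $T$. Pull it back along
$\gGL_N\to T$. Since $\gGL_N\times_T\mathcal P=\gGL_N\times P$, we get
an $H$-equivariant rational self-map of $W\times P\times X$ of the form
$(\pr_W,\Phi)$. Its rank is $\dim W+c_q(X)$. The map $\Phi$ is also
$G$-equivariant, so Lemma \ref{down} applies with $Z=P\times X$.
\end{proof}

It remains to find groups $G$ for which every equivariant self-map of
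$P\times X$ has large rank.

\section{A non-reduced subgroup of $\gPGL_q$}

In this section $F$ has characteristic $p>0$ and $q=p^a$. Consider the
$q$-dimensional local algebra
\[
R=F[x_1,\dots,x_a]/(x_1^p,\dots,x_a^p),
\]
and identify $P$ with the variety of lines in $R$. We write elements of
$R$ as $r=\sum_I c_I(r)x^I$, with $I\in\{0,\dots,p-1\}^a$. The linear
forms $c_I$ are homogeneous coordinates on $P$.

Let $U$ be the quotient by $\G_m$ of the algebraic group of units of
$R$. It is a smooth unipotent group of dimension $q-1$, and it acts on
$P$ by multiplication. The orbit of the line spanned by $1$ identifies
$U$ with the open subset $c_0\neq0$ of $P$.

The infinitesimal group scheme $N=(\boldsymbol\alpha_p)^a$ acts on $R$ by
the algebra automorphisms
\[
r(x)\mapsto r(x+\varepsilon),\qquad
\varepsilon=(\varepsilon_1,\dots,\varepsilon_a),\quad\varepsilon_i^p=0.
\]
It therefore acts on $U$ and on $P$, and we obtain a homomorphism
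\[
G=U\rtimes N\to\gPGL_q.
\]
As an extension of unipotent group schemes, $G$ is unipotent
\cite[IV, \S2]{DG}. Hence it is trigonalizable.

The group $U$ alone fixes a point of $P$. The role of $N$ is to keep
equivariant maps away from the complement of the open orbit.

\begin{lemma}\label{interior}
Let $N$ act on an integral variety $\Omega$, and let $f:\Omega\to P$ be
an $N$-morphism. Then the image of $f$ meets $U$.
\end{lemma}

\begin{proof}
Suppose not. As $\Omega$ is reduced, $f^*c_0=0$. On a nonempty affine
open subset $\Omega_0\subset\Omega$, represent $f$ by an element
$r\in R\tens\cO(\Omega_0)$ whose coefficients generate the unit ideal.
By equivariance, the morphism $N\times\Omega_0\to P$ given by
$r(x+\varepsilon)$ factors through $f$. So the constant term of
$r(x+\varepsilon)$ vanishes on $N\times\Omega_0$. This constant term is
\[
r(\varepsilon)=\sum_I c_I(r)\,\varepsilon^I.
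\]
The monomials $\varepsilon^I$ form a basis of $\cO(N\times\Omega_0)$
over $\cO(\Omega_0)$. Hence all the $c_I(r)$ are zero, a contradiction.
\end{proof}

\begin{proposition}\label{wild}
Every $G$-equivariant rational map $\varphi:P\times X\rat P\times X$
satisfies $\rk\varphi\geq q-1+\cdim X$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{interior} to the first component of $\varphi$, on its
domain of definition. It shows that the set of points of $U\times X$ at
which $\varphi$ is defined and takes a value in $U\times X$ is nonempty.
This set is open and $U$-stable, so it equals $U\times X_0$ for a dense
open subset $X_0\subset X$. Write $\varphi(1,x)=(\gamma(x),\psi(x))$ for
$x\in X_0$. Equivariance under $U$ gives
\[
\varphi(u,x)=\bigl(u\,\gamma(x),\psi(x)\bigr).
\]
The image of $U\times X_0$ is thus $U\times\psi(X_0)$. Since $\psi$ is a
rational self-map of $X$, we get
$\rk\varphi=q-1+\rk\psi\geq q-1+\cdim X$.
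\end{proof}

\section{Canonical dimension of products}

We first treat primes different from the characteristic. Let $q=\ell^b$,
and suppose that $F$ contains a primitive $\ell$-th root of unity. Put
$J=(\Z/\ell)^b$ and $\Lambda=(\boldsymbol\mu_\ell)^b$, and identify $J$
with the character group of $\Lambda$. Index the homogeneous coordinates
$x_j$ of $P$ by $j\in J$. Let $\Lambda$ multiply $x_j$ by the character
$j$, and let $J$ permute the coordinates by translation of the indices.
These two actions on $P$ commute. They define an action of the
diagonalizable group $\Lambda\times J$.

The following is a relative version of the usual lower bound for the
essential dimension of an abelian group \cite{BuR}, \cite{RY}.

\begin{proposition}\label{tame}
Every $(\Lambda\times J)$-equivariant rational map
$\varphi:P\times X\rat P\times X$ satisfies $\rk\varphi\geq b+\cdim X$.
\end{proposition}

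\begin{proof}
Put $t_j=x_j/x_0$ for $j\neq0$, so that $F(P\times X)=F(X)(t_j:j\neq0)$.
Order $\Z^{q-1}$ lexicographically. Let $v$ be the valuation which sends
a nonzero polynomial in the $t_j$ over $F(X)$ to the least exponent
occurring in it. Its residue field is $F(X)$. The group $\Lambda$
preserves $v$ and acts trivially on the residue field. Define
\[
\theta:\Z^{q-1}\to J,\qquad (m_j)\mapsto\sum_j m_j\,j.
\]
Let $h\neq0$ be an eigenfunction of $\Lambda$. Then $h/t^{v(h)}$ is an
eigenfunction whose residue is nonzero and invariant, so it is
invariant. In other words, $h$ has character $\theta(v(h))$.

Let $E\subset F(P\times X)$ be the function field of the image of
$\varphi$; its transcendence degree is $\rk\varphi$. No coordinate $x_j$
vanishes identically on this image, because $J$ permutes the coordinates
transitively. So $h_j=\varphi^*t_j$ is a nonzero element of $E$, with
character $j$. As $j$ runs through a basis of $J$, the elements
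$\theta(v(h_j))=j$ are linearly independent over $\Z/\ell$. Hence the
$b$ values $v(h_j)$ are linearly independent over $\Z$.

Let $\kappa\subset F(X)$ be the residue field of $v|_E$. By Abhyankar's
inequality,
\[
\trdeg_F\kappa\leq\rk\varphi-b.
\]
The second component of $\varphi$ is an $E$-point of $X$. Since $X$ is
proper, it specializes to a $\kappa$-point. Therefore
$\cdim X\leq\trdeg_F\kappa$.
\end{proof}

\begin{theorem}\label{additive}
Let $X$ be a smooth, projective, geometrically integral variety over
$F$, and let $A_q$ be the generic algebra of degree $q=\ell^b$. If
$\ell=\ch F$, or if $q=2$, then
\[
\cdim\bigl(\SB(A_q)\times X_{F'_q}\bigr)=\cdim X+q-1.
\]
If $F$ contains a primitive $\ell$-th root of unity, the left-hand side
is at least $\cdim X+b$.
\end{theorem}

\begin{proof}
We always have $c_q(X)\leq\cdim X+q-1$, since $\dim\SB(A_q)=q-1$. If
$\ell=\ch F$, Propositions \ref{reduction} and \ref{wild} give the
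opposite inequality. The last assertion follows from Propositions
\ref{reduction} and \ref{tame}. It also settles the case $q=2$,
$\ch F\neq2$, where $b=q-1$.
\end{proof}

We can now give the {\it proof of Theorem} \ref{main}. Choose an
extension $E/F$ and a central simple $E$-algebra $B$ of degree $m$ with
$\cdim\SB(B)=\cdim\gPGL_m$. Apply Theorem \ref{additive} over $E$ to
$X=\SB(B)$. The algebra $A_q\tens B$ has degree $qm$, and by Example
\ref{severi} its Severi-Brauer variety has canonical dimension
$c_q(X)$. This gives the lower bounds in (i) and (ii). Conversely, any
algebra of degree $qm$ is a tensor product of algebras of degrees $q$
and $m$. Hence $\cdim\gPGL_{qm}\leq q-1+\cdim\gPGL_m$.\qed

\medskip

To pass to characteristic zero we use specialization, as is done for
essential dimension in \cite{BRV} and \cite{RS}.

\begin{lemma}\label{lift}
Let $F$ be a field of characteristic zero and $p$ a prime. There is an
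algebraically closed field $k$ of characteristic $p$ such that the
canonical dimension of $\gPGL_n$ over $F$ is at least its canonical
dimension over $k$.
\end{lemma}

\begin{proof}
Extend the $p$-adic valuation of $\mathbb Q$ to $\overline F$, and let
$k$ be the residue field. Let $B$ be a central simple algebra of degree
$n$ over an extension $E/k$. There is a henselian valued extension $K$
of $\overline F$ with residue field $E$. Lift $B$ to an Azumaya algebra
over the valuation ring of $K$, and let $\mathcal X$ be the
corresponding Severi-Brauer scheme. Its local ring at the generic point
of the special fibre $\SB(B)$ is a valuation ring of $K(\mathcal X_K)$
with residue field $E(\SB(B))$.

Suppose that $K\subset L\subset K(\mathcal X_K)$ and
$\mathcal X(L)\neq\emptyset$. The residue field $\kappa$ of $L$ lies
between $E$ and $E(\SB(B))$, and $\trdeg_E\kappa\leq\trdeg_KL$. By
properness, $\SB(B)$ has a $\kappa$-point. Thus
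$\cdim\SB(B)\leq\cdim\mathcal X_K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bound}]
The canonical dimension of $\gPGL_n$ does not increase when $F$ is
extended. By this and Lemma \ref{lift}, we may assume that $F$ is
algebraically closed of characteristic $\ell_1$. Start from
$\cdim\gPGL_{q_2}=q_2-1$. Apply Theorem \ref{main}(ii) to
$q_3,\dots,q_r$ in turn, and then Theorem \ref{main}(i) to $q_1$.
\end{proof}

\section{Regular surfaces and algebras of degree $6$}

In this section $A$ is a central division algebra of degree $6$ over an
arbitrary field $F$. Write $A=C\tens D$, with $C$ of degree $2$ and $D$
of degree $3$, and put $X=\SB(A)$ and $S=\SB(D)$. Fix a separable
quadratic extension $F_1/F$ which splits $C$. The algebra $D_{F_1}$ is
still a division algebra.

We shall use Nishimura's lemma in the following form: if the function
field of a regular integral $F$-variety splits an algebra, then so does
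the residue field of each of its points.

The first lemma is a special case of Karpenko's results \cite[\S2]{Ka}.
We include a short proof.

\begin{lemma}\label{degree}
A rational self-map of the Severi-Brauer surface of a division algebra
of degree $3$ is dominant, and its degree is prime to $3$.
\end{lemma}

\begin{proof}
Over $\overline F$, the class of the closure of the graph is
\[
1\times h^2+e\,(h\times h)+d\,(h^2\times1),
\]
where $h$ is the class of a line and $d$ is the degree of the map ($d=0$
if the map is not dominant). Its intersection number with the transposed
graph is $1+e^2+d^2$. This is the degree of a zero-cycle on the square
of the surface, so it is divisible by $3$. Hence $3$ does not divide
$d$.
\end{proof}

\begin{lemma}\label{two}
Let $F\subset E\subset F(X)$, and suppose that $E$ splits $D$. Then
$\trdeg_FE\geq2$. If equality holds and $Y$ is a projective model of
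$E$, there are dominant rational maps
\[
\pi:Y\rat S\qquad\text{and}\qquad g:S_{F_1}\rat Y_{F_1},
\]
both of degree prime to $3$.
\end{lemma}

\begin{proof}
Any model $Y$ of $E$ is geometrically integral, because $E\subset F(X)$.
We have rational maps $f:X\rat Y$ and $\pi:Y\rat S$, with $f$ dominant.
The field $F_1(S)$ splits $A$, so the $F_1(S)$-points of $X$ are dense.
Choose such a point at which $f$ is defined and whose image lies in the
domain of $\pi$. It gives a rational map $g:S_{F_1}\rat Y_{F_1}$ for
which $\pi\circ g$ is defined. Now apply Lemma \ref{degree} to
$\pi\circ g$.
\end{proof}

We need the following facts on surfaces over a possibly imperfect field.
Intersection numbers are taken over $F$.

\begin{theorem}[Lipman, Tanaka]\label{mmp}
Let $E$ be the function field of a geometrically integral surface over
$F$. Then $E$ has a regular projective model $Y$ for which one of the
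following holds:

(i) The canonical class $K_Y$ is nef.

(ii) There is a morphism from $Y$ onto a curve $B$ whose generic fibre
$\Gamma$ has $H^0(\Gamma,\cO_\Gamma)=F(B)$ and a canonical class of
negative degree.

(iii) The class $-K_Y$ is ample, $\Pic Y$ has rank $1$ modulo numerical
equivalence, and $K_Y^2\leq9$.
\end{theorem}

\begin{proof}
A regular projective model exists by \cite{Li}. The minimal model
program preserves regularity and ends in one of the three cases
\cite[Th.~1.1 and \S1.2]{Ta1}. The bound $K_Y^2\leq9$ for a
geometrically reduced regular del Pezzo surface is classical in
characteristic zero, and is \cite[Th.~1.2]{Ta2} in positive
characteristic.
\end{proof}

\begin{lemma}\label{notnef}
Let $Y$ be a regular, projective, geometrically integral surface over
$F$. If there is a generically \'etale rational map
$\phi:\P^2_{F^s}\rat Y_{F^s}$, then $K_Y$ is not nef.
\end{lemma}

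\begin{proof}
Regularity and nefness are preserved by separable extension of scalars,
so we may assume $F=F^s$. The domain $V$ of $\phi$ has finite complement
in $\P^2$. The scheme $V\times Y$ is smooth over $Y$, hence regular. The
graph $V\to V\times Y$ is therefore a regular immersion, with a conormal
bundle $\mathcal C$ of rank $2$. The adjunction formula reads
\[
\omega_V\simeq\omega_V\tens\phi^*\omega_Y\tens(\det\mathcal C)^{-1},
\]
so $\det\mathcal C\simeq\phi^*\omega_Y$. In the conormal sequence
relative to $Y$,
\[
\mathcal C\to\Omega^1_{V/F}\to\Omega^1_{V/Y}\to0,
\]
the last sheaf vanishes generically. Taking determinants, we obtain a
nonzero homomorphism $\phi^*\omega_Y\to\omega_V$. A general line of
$\P^2$ lies in $V$, and $\phi^*\omega_Y$ has degree at most $-3$ on it.
\end{proof}

The remaining two cases of Theorem \ref{mmp} can be excluded in every
characteristic.

\begin{proposition}\label{nef}
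Let $F\subset E\subset F(X)$, where $E$ splits $A$ and $\trdeg_FE=2$.
Then $E$ has a regular projective model whose canonical class is nef.
\end{proposition}

\begin{proof}
Let $Y$ be a model as in Theorem \ref{mmp}.

Suppose that we are in case (ii). By the Riemann-Roch theorem, the
canonical class of the regular curve $\Gamma$ has degree $-2$ over
$F(B)$. So $\Gamma$ has a closed point of degree prime to $3$. The
residue field of this point splits $D$, and therefore $F(B)$ splits $D$.
This contradicts Lemma \ref{two}, as $F(B)\subset F(X)$ has
transcendence degree $1$.

Suppose that we are in case (iii). On every regular model of $E$, the
residue fields of closed points split $A$, so their degrees are
divisible by $6$. Thus $6$ divides $K_Y^2$, and $K_Y^2=6$.

Let $\pi:Y\rat S$ be the map of Lemma \ref{two}. Choose a composite
$\mu:\widetilde Y\to Y$ of blow-ups at closed points $y_1,\dots,y_s$
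such that $\pi\mu$ is a morphism. Let $Z_i$ be the total transform on
$\widetilde Y$ of the $i$-th exceptional curve. The $Z_i$ are orthogonal
to each other and to the classes pulled back from $Y$, and
$Z_i^2=-[F(y_i):F]$. Let $h\in\Pic S_{F^s}$ be the class of a line. It
is Galois invariant, and the Galois group permutes transitively the
points above each $y_i$. Hence
\[
(\pi\mu)^*h=\mu^*L-\sum_i m_iZ_i
\]
with $L\in\Pic Y_{F^s}$ and $m_i\in\Z$. Taking self-intersections gives
\[
L^2=\deg\pi+\sum_i m_i^2\,[F(y_i):F].
\]
So $L^2$ is prime to $3$.

On the other hand $3h=-K_S$, so $3L$ comes from $\Pic Y$. It is
therefore numerically proportional to $K_Y$, and
\[
(K_Y\cdot L)^2=K_Y^2\,L^2=6\,L^2.
\]
The right-hand side is divisible by $3$ but not by $9$, so it is not a
square. This contradiction leaves only case (i).
\end{proof}

We now give the {\it proof of Theorem} \ref{six}. Assume that
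$\trdeg_FE\leq2$. By Lemma \ref{two} the transcendence degree is $2$. By
Proposition \ref{nef}, $E$ has a regular projective model $Y$ with $K_Y$
nef. In view of Lemma \ref{notnef}, it is enough to find a generically
\'etale rational map $\P^2_{F^s}\rat Y_{F^s}$.

If $\ch F=3$, the map $g$ of Lemma \ref{two} has degree prime to the
characteristic. It is thus generically \'etale, and
$S_{F^s}\simeq\P^2_{F^s}$.

If $F(X)/E$ is separable, the map $X_{F^s}\simeq\P^5_{F^s}\rat Y_{F^s}$
is generically smooth. Take a general $F^s$-point of $\P^5$, and a plane
through it which is transversal to the kernel of the differential. The
restriction of the map to this plane is generically \'etale.

Hence $\trdeg_FE\geq3$ in both cases. The last assertion of the theorem
follows, because $\cdim\SB(A)\leq1+2$ by Example \ref{severi}.\qed

\begin{remark}\label{left}
Suppose that some division algebra of degree $6$ has canonical dimension
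$2$. By the above, the characteristic is $2$ or $p\geq5$, and the
algebra is split by a regular surface with nef canonical class which its
Severi-Brauer variety dominates inseparably. Theorem \ref{additive}
rules this out when the quaternion factor is generic over a field of
definition of the cubic factor. We have not been able to rule it out in
general.
\end{remark}

\end{document}
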